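\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{The Markov brothers' inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A44, 41A05, 26D05}
\allowdisplaybreaks

\begin{abstract}
We consider the norm of the $k$-th derivative on the space of algebraic polynomials of degree at most $n$, viewed as a subspace of $L^p[-1,1]$. We show that for $k<n$ the inequality of the Markov brothers holds for every $1\leq p\leq\infty$ with the same constant $T_n^{(k)}(1)$ as in the uniform norm, and that it extends to convex integral means. As a consequence, the best constant $C$, independent of $n$, in the Hille--Szeg\H{o}--Tamarkin inequality $\|P'\|_p\leq Cn^2\|P\|_p$ is $(p+1)^{1/p}$. The proof rests on an interpolation formula for $P^{(k)}$ whose nodes are zeros of the $L^1$ Zolotarev polynomials.
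\end{abstract}

\maketitle

\section{Introduction}

Let $\PP_n$ be the space of complex polynomials of degree at most $n$, and let $\|\cdot\|_p$ be the norm of $L^p[-1,1]$ with respect to Lebesgue measure. We write
$$
T_n(\cos\theta)=\cos n\theta \quad\text{and}\quad U_n(\cos\theta)=\frac{\sin (n+1)\theta}{\sin\theta}
$$
for the Chebyshev polynomials, so that $U_{-1}=0$. Our subject is the extremal problem
$$
M_p(n,k)=\sup_{0\neq P\in\PP_n}\frac{\|P^{(k)}\|_p}{\|P\|_p},\qquad 1\leq k\leq n,\quad 1\leq p\leq\infty.
$$
For $p=\infty$ it was solved by A.~Markov ($k=1$, in 1889) and V.~Markov (all $k$, in 1892), who found that
$$
M_\infty(n,k)=T_n^{(k)}(1)=\frac{n^2(n^2-1^2)\cdots(n^2-(k-1)^2)}{1\cdot3\cdots(2k-1)};
$$
see \cite{Sh}. For trigonometric polynomials, Zygmund \cite{Z} showed that Bernstein's inequality passes from $L^\infty$ to $L^p$ with no change in the constant. The corresponding problem for algebraic polynomials is to find the price of this passage, that is, the least constant $C_{p,k}$ such that
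\begin{equation}\label{def:C}
\|P^{(k)}\|_p\leq C_{p,k}\,T_n^{(k)}(1)\,\|P\|_p\qquad\text{for all } n\geq k \text{ and } P\in\PP_n.
\end{equation}

This problem goes back to the 1937 paper of Hille, Szeg\H{o}, and Tamarkin \cite{HST}, who proved that $C_{p,1}$ is finite. Their estimate was improved by Goetgheluck \cite{Goe} and by Baran \cite{Ba}, whose bound tends to $1$ as $p\to\infty$. For higher derivatives, Konyagin \cite{Ko1,Ko2} obtained order estimates, Sroka \cite{Sr} proved bounds of the form $C_{p,k}\leq(c(p+1)k^2)^{1/p}$, and Baran and Ozorka \cite{BO} gave further bounds for $1\leq p\leq 2$. More is known for $p=2$, where one faces an eigenvalue problem and, for instance, $M_2(n,1)\sim n^2/\pi$; see \cite{BKO,HST,Sch}. Sharp inequalities between two different norms were found by Bojanov \cite{Bo}, who bounded $\|P'\|_p$ by $\|P\|_\infty$, and by Simonov \cite{Si}, who bounded $\|P^{(n-1)}\|_p$ by $\|P\|_1$. For general $p$, as far as we know, the optimal constant in \eqref{def:C} has not been found even for $k=1$. The survey \cite{Gor} lists an inequality with a nonsharp constant as the best available result.

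We prove that, with the single exception of $k=n$, there is no price at all. Put
$$
\kappa_{n,k}=\frac{(k+1)(n+k)}{(2k+1)n}=1-\frac{k(n-k-1)}{(2k+1)n},
$$
and note that $\kappa_{n,k}\leq1$ whenever $k<n$.

\begin{theorem}\label{thm:main}
Let $1\leq k<n$ and $P\in\PP_n$. Then for every $1\leq p\leq\infty$ we have
\begin{equation}\label{ineq:Lp}
\|P^{(k)}\|_p\leq \kappa_{n,k}^{1/p}\,T_n^{(k)}(1)\,\|P\|_p\leq T_n^{(k)}(1)\,\|P\|_p .
\end{equation}
More generally, for every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}\label{ineq:convex}
\int_{-1}^1\Phi\big(|P^{(k)}(x)|\big)\dd x\leq\kappa_{n,k}\int_{-1}^1\Phi\big(T_n^{(k)}(1)\,|P(x)|\big)\dd x .
\end{equation}
\end{theorem}

Thus $\max_{1\leq p\leq\infty} M_p(n,k)=M_\infty(n,k)$ for all $k<n$. Equality holds throughout \eqref{ineq:Lp} for $p=\infty$ and $P=T_n$, and also for $p=1$, $k=n-1$, and $P=U_n$. For $k=n$ and $p<\infty$ the inequality fails, so this case alone determines the constant in \eqref{def:C}.

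\begin{corollary}\label{cor:best}
For $1\leq p<\infty$ and $k\geq1$ we have
$$
C_{p,k}=\frac{2^{1/p}}{\min_{Q\in\PP_{k-1}}\|T_k-Q\|_p}\leq(p+1)^{1/p},
$$
with equality on the right if $k=1$ or $p=1$. In particular, the best constant $C$ such that $\|P'\|_p\leq Cn^2\|P\|_p$ for all $n\geq1$ and $P\in\PP_n$ is $(p+1)^{1/p}$.
\end{corollary}

Zygmund's argument combines the interpolation formula of M.~Riesz with translation invariance. An interval has no translations, and differentiating the Lagrange formula at the extrema of $T_n$ only involves the values of $P$ on a fixed finite set. We therefore let the nodes move. They will be the zeros of
$$
Z_s=U_n-2sU_{n-1}+s^2U_{n-2},\qquad -1\leq s\leq 1,
$$
which is the polynomial of least $L^1$-norm among those with the same two leading coefficients (see Galeev \cite{Ga}). The technique of computing the derivative of an $L^1$-extremal function at its zeros, and turning the result into interpolation formulas, is used for entire functions in \cite{BORS,GRR}. We apply it to the whole family $Z_s$, where the weights turn out to be the velocities of the nodes. We then evaluate $P^{(k)}$ at the zeros of a second family $Y_s$. Each of the two systems of points sweeps $[-1,1]$ exactly once, and a comparison of their velocities determines the signs of all coefficients in the resulting formula. Once the signs are known, the bounds in $L^\infty$ and $L^1$ reduce to sums that can be evaluated. The uniform Markov inequality is not used, and is obtained along with the rest.

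We should point out that we do not determine $M_p(n,k)$ for each individual triple $(p,n,k)$. In particular, the factor $\kappa_{n,k}^{1/p}$ is not optimal in general, as the asymptotics of $M_2(n,1)$ show.

\section{Preliminaries}

This section contains two facts of a classical nature, with short proofs. Throughout the paper, the zeros of a polynomial are numbered in decreasing order.

\subsection{Zeros of derivatives}
The monotonicity in the next lemma is due to V.~Markov (see \cite{Sh}).

\begin{lemma}\label{lem:zeros}
Let $\omega$ be a polynomial of degree $N>k$ with simple real zeros $a_1,\dots,a_N$. Every zero $\xi$ of $\omega^{(k)}$ is real and simple, depends smoothly on $a_1,\dots,a_N$, and satisfies
$$
\frac{\partial\xi}{\partial a_l}\geq0,\qquad \sum_{l=1}^N\frac{\partial\xi}{\partial a_l}=1,\qquad \sum_{l=1}^N a_l\frac{\partial\xi}{\partial a_l}=\xi .
$$
\end{lemma}

\begin{proof}
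By Rolle's theorem $\xi$ is real and simple, so it is locally a holomorphic function of $(a_1,\dots,a_N)$ that is real for real arguments. If $a_l$ is replaced by $a_l+i\varepsilon$ with $\varepsilon>0$, then $\xi$ stays in the closed upper half-plane by the Gauss--Lucas theorem. This gives the inequality. The two identities express that $\xi$ follows the $a_l$ under a common translation or dilation.
\end{proof}

\subsection{Derivatives of the Chebyshev polynomials}\label{sec:cheb}
Fix $1\leq k<n$ and set
$$
m=n-k,\qquad \tau=T_n^{(k)}(1),\qquad F=T_n^{(k)},\qquad A=U_n^{(k)},\quad B=U_{n-1}^{(k)},\quad C=U_{n-2}^{(k)} .
$$
The polynomial $B$ has degree $m-1$, a positive leading coefficient, and simple zeros, all in $(-1,1)$. If $m=1$ then $C=0$. From $nU_{n-1}=T_n'$, $U_n=yU_{n-1}+T_n$, and $U_{n-2}=yU_{n-1}-T_n$ we get
\begin{equation}\label{id:ABC}
nA=yF'+(n+k)F,\qquad nB=F',\qquad nC=yF'-mF,
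\end{equation}
while differentiating Chebyshev's equation $k$ times gives
\begin{equation}\label{id:ode}
(1-y^2)F''=(2k+1)yF'-(n^2-k^2)F .
\end{equation}
Substitution of \eqref{id:ABC} and \eqref{id:ode} verifies the standard ultraspherical relations
\begin{align}
mA&=2nyB-(n+k)C,\label{id:rec}\\
(1-y^2)B'&=(n+k)C-(m-1)yB,\label{id:dB}\\
(1-y^2)C'&=(n+k)yC-(m-1)B.\label{id:dC}
\end{align}
Setting $y=1$ in \eqref{id:ode}, we also find
\begin{equation}\label{id:B1}
B(1)=\frac{m(n+k)}{(2k+1)n}\,\tau .
\end{equation}

\begin{lemma}\label{lem:D}
Let $D=n^2B^2-(n^2-k^2)AC$. On $[-1,1]$ we have
$$
|B|\leq B(1)\qquad\text{and}\qquad D\leq(k+1)^2B(1)^2 .
$$
\end{lemma}

\begin{proof}
Each $T_l'$ is a linear combination of $T_0,\dots,T_{l-1}$ with nonnegative coefficients. Hence $B=T_n^{(k+1)}/n$ has nonnegative Chebyshev coefficients, and the first bound follows.

Write $D=k^2B^2+(n^2-k^2)\Delta$, where $\Delta=B^2-AC$ is an even polynomial. By \eqref{id:ABC},
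$$
n^2\Delta=(1-y^2)F'^2-2kyFF'+(n^2-k^2)F^2 .
$$
The zeros $\eta$ of $F$ are real and symmetric about the origin, so $yF'/F=\sum_\eta y^2/(y^2-\eta^2)$. Using \eqref{id:ode}, we obtain away from these zeros
$$
n^2\Delta'=2k\big(yF'^2-FF'-yFF''\big)=-2kF^2\Big(\frac{yF'}{F}\Big)'=4kyF^2\sum_\eta\frac{\eta^2}{(y^2-\eta^2)^2}.
$$
Thus $\Delta$ is nondecreasing on $[0,1]$, and therefore $D\leq D(1)$ on $[-1,1]$. Finally, \eqref{id:dB} and \eqref{id:rec} give $(n+k)C(1)=(n-k-1)B(1)$ and $mA(1)=(n+k+1)B(1)$, so that $D(1)=(k+1)^2B(1)^2$.
\end{proof}

\section{Nodes and Interpolation Formulas}

We now construct the two moving systems of points and the formula that links them. A dot denotes differentiation with respect to the parameter $s$, while primes and the superscript $(k)$ refer to the variable of the polynomial. Sections \ref{sec:nodes} and \ref{sec:interp} do not involve $k$ and are valid for all $n\geq1$. Besides $Z_s$, we shall use the notation
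$$
V_s=U_{n-1}-sU_{n-2}=-\tfrac12\partial_sZ_s,\qquad \rho(x,s)=1-2sx+s^2,\qquad \sigma=1-s^2 .
$$

\subsection{The nodes}\label{sec:nodes}
For $|s|<1$ and $x=\cos\theta$ with $0\leq\theta\leq\pi$, define the phase
$$
\psi(x,s)=(n-1)\theta+2\arg(e^{i\theta}-s),
$$
with the argument taken in $[0,\pi]$. The same formula defines a continuous function on $(-1,1)\times[-1,1]$. Since $\rho=|e^{i\theta}-s|^2$, we have
$$
\sin\theta\,Z_s(\cos\theta)=\operatorname{Im}\big[e^{i(n-1)\theta}(e^{i\theta}-s)^2\big]=\rho\sin\psi,
\qquad \partial_\theta\psi=n+\frac{\sigma}{\rho},\qquad \partial_s\psi=\frac{2\sin\theta}{\rho}.
$$
In particular, for $|s|<1$ the phase decreases strictly from $(n+1)\pi$ to $0$ as $x$ runs from $-1$ to $1$. Along any differentiable curve $x=x(s)$ in $(-1,1)$,
\begin{equation}\label{id:phase}
\frac{{\rm d}}{{\rm d}s}\psi(x(s),s)=\frac{n\rho+\sigma}{\rho\sqrt{1-x^2}}\,\big(v(x,s)-\dot x\big),\qquad\text{where}\quad v(x,s)=\frac{2(1-x^2)}{n\rho+\sigma}.
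\end{equation}
The function $v$ is concave in $x\in[-1,1]$. Indeed, $n\rho+\sigma=a-bx$ with $a=n(1+s^2)+\sigma$ and $b=2ns$, so that $a>|b|$ and
\begin{equation}\label{ineq:concave}
\partial_x^2v=-\frac{4(a^2-b^2)}{(a-bx)^3}<0 .
\end{equation}

For $|s|<1$, the polynomial $Z_s$ has $n$ simple zeros $x_1(s)>\dots>x_n(s)$ in $(-1,1)$, given by $\psi(x_j,s)=j\pi$. By \eqref{id:phase} they satisfy $\dot x_j=v(x_j,s)>0$. Since $Z_s=2^n(x^n-sx^{n-1}+\cdots)$, their sum is $s$. They extend continuously to $s=\pm1$, where
\begin{equation}\label{id:Zend}
Z_{\pm1}=2(x\mp1)U_{n-1}.
\end{equation}
Thus $x_j$ increases from $\cos\frac{j\pi}{n}$ to $\cos\frac{(j-1)\pi}{n}$, and the ranges of the $x_j$ tile $[-1,1]$.

Differentiating $Z_s(x_j(s))=0$ gives $Z_s'(x_j)\dot x_j=2V_s(x_j)$, so $V_s(x_j)$ has the sign $(-1)^{j-1}$. On the other hand,
$$
V_s^2-U_{n-2}Z_s=U_{n-1}^2-U_nU_{n-2}=1,
$$
so $|V_s(x_j)|=1$. We summarize these facts as follows.

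\begin{proposition}\label{prop:nodes}
For $|s|<1$ we have
$$
\dot x_j=v(x_j,s)>0,\qquad \sum_{j=1}^n\dot x_j=1,\qquad V_s(x_j)=(-1)^{j-1},\qquad \frac{2}{Z_s'(x_j)}=(-1)^{j-1}\dot x_j .
$$
Moreover, for every continuous function $f$ on $[-1,1]$,
\begin{equation}\label{id:sweep}
\sum_{j=1}^n\int_{-1}^1f(x_j(s))\,\dot x_j(s)\dd s=\int_{-1}^1f(x)\dd x .
\end{equation}
\end{proposition}

\subsection{Interpolation and summation}\label{sec:interp}
Define
$$
W_{j,s}(x)=\frac{Z_s(x)}{2(x-x_j(s))}\qquad\text{and}\qquad Lf(s)=\sum_{j=1}^n(-1)^{j-1}\dot x_j(s)f(x_j(s)).
$$
The polynomials $W_{j,s}$, $V_s$, and $U_{n-1}$ all have degree $n-1$ and leading coefficient $2^{n-1}$. By Proposition \ref{prop:nodes}, the Lagrange basis for the nodes $x_j$ consists of the polynomials $(-1)^{j-1}\dot x_jW_{j,s}$. If $P\in\PP_n$ has coefficient $2^{n-1}\alpha$ at $x^n$, then $P-\frac\alpha2Z_s$ has degree less than $n$ and can be expanded in this basis, and so can $V_s$. This gives the first two formulas below. The third follows from the first by comparing the coefficients of $x^{n-1}$.

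\begin{proposition}\label{prop:interp}
Let $|s|<1$ and $P(x)=2^{n-1}(\alpha x^n+\beta x^{n-1}+\cdots)\in\PP_n$. Then
\begin{align}
P&=\frac\alpha2Z_s+\sum_{j=1}^n(-1)^{j-1}\dot x_jP(x_j)W_{j,s},\label{id:interp}\\
V_s&=\sum_{j=1}^n\dot x_jW_{j,s},\label{id:V}\\
LP(s)&=\alpha s+\beta.\label{id:sum}
\end{align}
\end{proposition}

\subsection{The evaluation points}
From here until the end of Section \ref{sec:proof} we assume $1\leq k<n$ and use the notation of Section \ref{sec:cheb}. Define
\begin{equation}\label{def:Y}
\begin{split}
Y_s=mZ_s^{(k)}-2ksV_s^{(k)}&=mA-2nsB+(n+k)s^2C\\
&=2n(y-s)B-(n+k)\sigma C,
\end{split}
\end{equation}
where the last equality comes from \eqref{id:rec}. This polynomial has degree $m$, and its leading coefficient is $2n$ times that of $B$. We also put
$$
E_s=-\tfrac12\partial_sY_s=nB-(n+k)sC .
$$

Let $1=b_0>b_1>\dots>b_m=-1$ be the zeros of $(1-y^2)B$, and let $|s|<1$. By \eqref{id:dB},
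\begin{align*}
Y_s(\pm1)&=\pm(1\mp s)\big(2n-(m-1)(1\pm s)\big)B(\pm1),\\
Y_s(b_i)&=-\sigma(1-b_i^2)B'(b_i),\qquad 0<i<m .
\end{align*}
Hence $(-1)^iY_s(b_i)>0$ for $0\leq i\leq m$, and $Y_s$ has one simple zero $y_i(s)$ in each interval $(b_i,b_{i-1})$, $1\leq i\leq m$. These zeros are smooth in $s$. Since $Y_{\pm1}=2n(y\mp1)B$, they extend continuously to $s=\pm1$, with $y_i(-1)=b_i$ and $y_i(1)=b_{i-1}$.

Next we compute the velocity
\begin{equation}\label{id:ydot}
\dot y_i=\frac{2E_s(y_i)}{Y_s'(y_i)} .
\end{equation}
Write $y=y_i(s)$, $\rho=\rho(y,s)$, and $c=B(y)/\sigma$. The equation $Y_s(y)=0$ says that $(n+k)C(y)=2nc(y-s)$, and so $E_s(y)=nc\rho$. We differentiate the last expression in \eqref{def:Y} with respect to $y$ and use \eqref{id:dB} and \eqref{id:dC}, which yields
\begin{align*}
c^{-1}(1-y^2)Y_s'(y)&=2n(1-y^2)\sigma+2n(y-s)\big[2n(y-s)-(m-1)y\sigma\big]\\
&\qquad-(n+k)\sigma\big[2ny(y-s)-(m-1)\sigma\big]\\
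&=n^2\big[4(y-s)^2-4y(y-s)\sigma+\sigma^2\big]\\
&\qquad+n\sigma\big[2(1-y^2)+2y(y-s)-\sigma\big]-k(k+1)\sigma^2\\
&=n\rho(n\rho+\sigma)-k(k+1)\sigma^2 .
\end{align*}
In the second step we used $(m-1)+(n+k)=2n-1$ and $(m-1)(n+k)=n^2-n-k(k+1)$, and the two brackets obtained there equal $\rho^2$ and $\rho$. Both $c$ and $Y_s'(y)$ have the sign $(-1)^{i-1}$, so the last line is positive. Therefore
$$
\dot y_i=\frac{2n\rho(1-y^2)}{n\rho(n\rho+\sigma)-k(k+1)\sigma^2}\geq\frac{2(1-y^2)}{n\rho+\sigma},
$$
and we arrive at the following statement.

\begin{proposition}\label{prop:points}
Each $y_i$ is an increasing bijection from $[-1,1]$ onto $[b_i,b_{i-1}]$, and
$$
\dot y_i\geq v(y_i,s)>0\qquad\text{for } |s|<1 .
$$
\end{proposition}

\subsection{A formula for the derivative}
At a zero of $Y_s$ we have $\frac12Z_s^{(k)}=\frac{ks}{m}V_s^{(k)}$ by \eqref{def:Y}, and \eqref{id:sum} gives $2\alpha s=LP(s)-LP(-s)$. Differentiating \eqref{id:interp} $k$ times, we can thus eliminate $\alpha$ and obtain our substitute for the Riesz formula.

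\begin{proposition}\label{prop:riesz}
Let $P\in\PP_n$, $|s|<1$, and $y=y_i(s)$ for some $1\leq i\leq m$. Then
$$
P^{(k)}(y)=\sum_{j=1}^n(-1)^{j-1}\dot x_j(s)W_{j,s}^{(k)}(y)P(x_j(s))+\frac{k}{2m}V_s^{(k)}(y)\big(LP(s)-LP(-s)\big).
$$
\end{proposition}

\begin{remark}
For $n=2$ and $k=1$ we have $y_1(s)=s$, and the formula reads
$$
P'(s)=\tfrac32\Big[P\big(\tfrac{s+1}2\big)-P\big(\tfrac{s-1}2\big)\Big]-\tfrac12\Big[P\big(\tfrac{1-s}2\big)-P\big(\tfrac{-1-s}2\big)\Big].
$$
The right-hand side defines an operator of norm at most $4$ on both $L^\infty$ and $L^1$.
\end{remark}

\section{The Markov Inequality: Proof of Theorem \ref{thm:main}}\label{sec:proof}

To take absolute values in Proposition \ref{prop:riesz} without loss, we need to know the signs of its coefficients.

\begin{lemma}\label{lem:sign}
For $|s|<1$, $1\leq i\leq m$, and $1\leq j\leq n$ we have
$$
(-1)^{i-1}W_{j,s}^{(k)}(y_i(s))\geq0 .
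$$
\end{lemma}

\begin{proof}
The polynomial $W_{j,s}^{(k)}$ has degree $m-1$ and a positive leading coefficient, which settles the case $m=1$. Let $m\geq2$, and denote its zeros by $\xi_{j,1}(s)>\dots>\xi_{j,m-1}(s)$. They are continuous on $[-1,1]$, and for $|s|<1$ they are smooth and lie in $(-1,1)$. It is enough to prove the interlacing
\begin{equation}\label{ineq:interlace}
y_{i+1}(s)\leq\xi_{j,i}(s)\leq y_i(s),\qquad 1\leq i\leq m-1 .
\end{equation}
One passes from $W_{j,s}$ to $W_{j+1,s}$ by sliding a single zero from $x_{j+1}$ up to $x_j$, without meeting the others. By Lemma \ref{lem:zeros}, it follows that $\xi_{1,i}\leq\xi_{j,i}\leq\xi_{n,i}$. So we only need the left inequality in \eqref{ineq:interlace} for $j=1$ and the right one for $j=n$.

Let $\xi=\xi_{j,i}$. By Lemma \ref{lem:zeros}, the numbers $\partial\xi/\partial x_l$, $l\neq j$, form a probability distribution on the points $x_l$ with mean $\xi$. Proposition \ref{prop:nodes}, the concavity \eqref{ineq:concave}, and Jensen's inequality then give
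$$
\dot\xi=\sum_{l\neq j}\frac{\partial\xi}{\partial x_l}\,v(x_l,s)\leq v(\xi,s).
$$
By \eqref{id:phase}, each function $s\mapsto\psi(\xi_{j,i}(s),s)$ is therefore nondecreasing. By \eqref{id:phase} and Proposition \ref{prop:points}, each function $s\mapsto\psi(y_i(s),s)$ is nonincreasing.

Now \eqref{id:Zend} shows that $W_{1,1}=W_{n,-1}=U_{n-1}$, and hence
$$
\xi_{1,i}(1)=b_i=y_{i+1}(1),\qquad \xi_{n,i}(-1)=b_i=y_i(-1).
$$
Since $b_i\in(-1,1)$ for $1\leq i\leq m-1$, the phase is continuous at $(b_i,\pm1)$. We conclude that for $|s|<1$
\begin{gather*}
\psi(\xi_{1,i}(s),s)\leq\psi(b_i,1)\leq\psi(y_{i+1}(s),s),\\
\psi(y_i(s),s)\leq\psi(b_i,-1)\leq\psi(\xi_{n,i}(s),s).
\end{gather*}
As $\psi(\cdot,s)$ is strictly decreasing, this means that $y_{i+1}(s)\leq\xi_{1,i}(s)$ and $\xi_{n,i}(s)\leq y_i(s)$.
\end{proof}

By Lemma \ref{lem:sign} and \eqref{id:V}, the quantities
\begin{equation}\label{def:wu}
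w_{ij}(s)=(-1)^{i-1}W_{j,s}^{(k)}(y_i),\qquad u_i(s)=(-1)^{i-1}V_s^{(k)}(y_i)=\sum_{j=1}^n\dot x_j(s)w_{ij}(s)
\end{equation}
are nonnegative. By Proposition \ref{prop:points}, every point of $\Omega=[-1,1]\setminus\{b_0,\dots,b_m\}$ equals $y_i(s)$ for exactly one pair $(i,s)$ with $|s|<1$. For $f$ continuous on $[-1,1]$ we may thus define a function $Kf$ on $\Omega$ by
\begin{align*}
Kf(y_i(s))&=\sum_{j=1}^n\Big(w_{ij}(s)+\frac{k}{2m}u_i(s)\Big)\dot x_j(s)f(x_j(s))\\
&\qquad+\frac{k}{2m}u_i(s)\sum_{j=1}^n\dot x_j(-s)f(x_j(-s)),
\end{align*}
where $\dot x_j(-s)$ is the value of the function $\dot x_j$ at $-s$. All the weights are nonnegative, and Proposition \ref{prop:riesz} implies
\begin{equation}\label{ineq:dominate}
|P^{(k)}|\leq K|P|\quad\text{on }\Omega,\qquad P\in\PP_n .
\end{equation}

The next two lemmas bound $K$ in $L^\infty$ and in $L^1$. Both rely on the identity
$$
E_s^2-(n+k)CY_s=D,
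$$
which follows by expanding the first line of \eqref{def:Y}. Together with Lemma \ref{lem:D}, it shows that
\begin{equation}\label{ineq:E}
|E_s(y_i(s))|\leq(k+1)B(1).
\end{equation}

\begin{lemma}\label{lem:row}
We have $K1\leq\tau$ on $\Omega$.
\end{lemma}

\begin{proof}
From \eqref{def:wu} and $\sum_j\dot x_j=1$ we get $K1(y_i)=(1+\frac km)u_i=\frac nm|V_s^{(k)}(y_i)|$. Moreover,
$$
(n+k)V_s^{(k)}=(n+k)(B-sC)=kB+E_s .
$$
Hence Lemma \ref{lem:D}, \eqref{ineq:E}, and \eqref{id:B1} give
\[
K1(y_i)\leq\frac{n}{m(n+k)}\,(2k+1)B(1)=\tau. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:column}
For every continuous $f\geq0$ on $[-1,1]$ we have
$$
\int_{-1}^1Kf(y)\dd y\leq\kappa_{n,k}\,\tau\int_{-1}^1f(x)\dd x .
$$
\end{lemma}

\begin{proof}
By Proposition \ref{prop:points},
$$
\int_{-1}^1Kf(y)\dd y=\sum_{i=1}^m\int_{-1}^1Kf(y_i(s))\,\dot y_i(s)\dd s .
$$
The symmetries $Y_{-s}(-y)=(-1)^mY_s(y)$ and $V_{-s}(-y)=(-1)^{n-1}V_s(y)$ imply that $y_i(-s)=-y_{m+1-i}(s)$ and $u_i(-s)=u_{m+1-i}(s)$. Thus $\sum_i\dot y_iu_i$ is an even function of $s$. After substituting $s\mapsto-s$ in the terms that contain $f(x_j(-s))$, we obtain
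$$
\int_{-1}^1Kf(y)\dd y=\sum_{j=1}^n\int_{-1}^1\Gamma_j(s)f(x_j(s))\,\dot x_j(s)\dd s,\qquad \Gamma_j=\sum_{i=1}^m\dot y_i\Big(w_{ij}+\frac kmu_i\Big).
$$
In view of \eqref{id:sweep}, it remains to show that $\Gamma_j(s)\leq\kappa_{n,k}\tau$.

Fix $j$ and $|s|<1$, and let $R=W_{j,s}^{(k)}+\frac kmV_s^{(k)}$. Then $(-1)^{i-1}R(y_i)=w_{ij}+\frac kmu_i\geq0$ and $(-1)^{i-1}Y_s'(y_i)>0$. So \eqref{id:ydot} gives
$$
\Gamma_j=2\sum_{i=1}^m|E_s(y_i)|\,\frac{R(y_i)}{Y_s'(y_i)},\qquad\text{with}\quad\frac{R(y_i)}{Y_s'(y_i)}\geq0 .
$$
The polynomials $R$ and $Y_s$ have degrees $m-1$ and $m$, and their leading coefficients are $n/m$ and $2n$ times that of $B$. Summing the residues of $R/Y_s$, we find
$$
\sum_{i=1}^m\frac{R(y_i)}{Y_s'(y_i)}=\frac1{2m}.
$$
By \eqref{ineq:E} and \eqref{id:B1}, it follows that
\[
\Gamma_j\leq\frac{k+1}{m}B(1)=\frac{(k+1)(n+k)}{(2k+1)n}\,\tau=\kappa_{n,k}\,\tau. \qedhere
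\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be as in the statement, and note that it is nondecreasing. By Lemma \ref{lem:row}, for each $y\in\Omega$ the functional $f\mapsto\tau^{-1}Kf(y)$ is integration against a positive measure of mass at most $1$. Since $\Phi(0)=0$, Jensen's inequality applies to this measure, and \eqref{ineq:dominate} yields
$$
\Phi\big(|P^{(k)}|\big)\leq\Phi\big(\tau^{-1}K(\tau|P|)\big)\leq\tau^{-1}K\big(\Phi(\tau|P|)\big)\quad\text{on }\Omega .
$$
Integrating and applying Lemma \ref{lem:column} proves \eqref{ineq:convex}. The choice $\Phi(t)=t^p$ gives \eqref{ineq:Lp} for $p<\infty$, and the case $p=\infty$ follows by letting $p\to\infty$.
\end{proof}

\begin{remark}
Taking $\Phi(t)=\max(t-c,0)$ in \eqref{ineq:convex} for all $c\geq0$ shows that $P^{(k)}$ is dominated by $\tau P$ in the sense of Hardy, Littlewood, and P\'olya. Hence $\|P^{(k)}\|_X\leq T_n^{(k)}(1)\|P\|_X$ for $k<n$ in every rearrangement-invariant Banach function space $X$ on $[-1,1]$; see \cite[Chapter 2, Section 4]{BS}.
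\end{remark}

\section{Appendix: the derivative of top order}

It remains to treat the case $k=n$, for which the summation formula \eqref{id:sum} is enough.

\begin{proof}[Proof of Corollary \ref{cor:best}]
Let $e_{p,k}=\min_{Q\in\PP_{k-1}}\|T_k-Q\|_p$. The $k$-th derivative of $T_k-Q$ is the constant $T_k^{(k)}(1)$, and every polynomial of exact degree $k$ is a multiple of some $T_k-Q$. Therefore
$$
\frac{M_p(k,k)}{T_k^{(k)}(1)}=\frac{2^{1/p}}{e_{p,k}}\geq\frac{2^{1/p}}{\|T_k\|_p}>1 .
$$
For $n>k$, Theorem \ref{thm:main} gives $M_p(n,k)/T_n^{(k)}(1)\leq1$. Hence $C_{p,k}=2^{1/p}/e_{p,k}$.

To bound $e_{p,k}$ from below, we use Sections \ref{sec:nodes} and \ref{sec:interp} with $n=k$. Let $P=T_k-Q$, so that $\alpha=1$ in Proposition \ref{prop:interp}. The $\dot x_j$ are positive and sum to $1$, so $|LP(s)|^p\leq\sum_j\dot x_j|P(x_j)|^p$, and \eqref{id:sweep} gives $\|LP\|_p\leq\|P\|_p$. By \eqref{id:sum} we have $s=\frac12(LP(s)-LP(-s))$. Taking norms in the variable $s$, we get
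$$
\Big(\frac{2}{p+1}\Big)^{1/p}\leq\|LP\|_p\leq\|P\|_p ,
$$
that is, $C_{p,k}\leq(p+1)^{1/p}$. Equality is attained by $P(x)=x$ when $k=1$, and by $P=U_k/2$ when $p=1$, since $\|U_k\|_1=2$. The last assertion is the case $k=1$, because $T_n'(1)=n^2$.
\end{proof}

\end{document}
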